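\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Planar waves in a Keller-Segel equation]{Stability of planar traveling waves in a Keller-Segel equation on strips of any width and in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invading planar waves of the Keller-Segel system with logarithmic sensitivity and linear consumption. Chae, Choi, Kang and Lee, and later Chae and Choi, proved their nonlinear stability on thin periodic strips, for zero or small chemical diffusion, and for perturbations of zero mass. We remove all three restrictions. The waves are asymptotically stable in weighted Sobolev spaces for every diffusion coefficient $\ep\ge0$ and in every dimension, on periodic strips of any width and in the whole space. On a strip, stability under perturbations of nonzero mass holds up to a shift whose velocity tends to zero. The main step is an explicit weighted energy for the linearized system.
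\end{abstract}
\maketitle

\section{Introduction and main theorems}

Cells that invade a tissue while consuming a chemical signal, as in tumor angiogenesis, are often modeled by the Keller-Segel system \cite{KS,LSN}
\begin{equation}\label{KS}
\pa_t n-\Delta n=-\na\cdot\Big(n\frac{\na c}{c}\Big),\qquad \pa_t c-\ep\Delta c=-cn .
\end{equation}
Here $n$ is the cell density, $c>0$ is the concentration of the chemical, and $\ep\ge0$. We work in dimension $d\ge2$, with $(x,y)\in\Omega=\R\times\Sigma$. The cross section $\Sigma$ is either $\R^{d-1}$ or a torus $\mathbf S^{\lambda_1}\times\dots\times\mathbf S^{\lambda_{d-1}}$ with arbitrary perimeters $\lambda_i>0$.

A planar traveling wave is a solution $(N,C)(x-st)$ with
\[
(N,C)(-\infty)=(n_-,0),\qquad (N,C)(+\infty)=(0,c_+),\qquad n_-,c_+>0 .
\]
Its speed satisfies $s^2=n_-/(1+\ep)$. A parabolic rescaling changes only $s$ and the perimeters, so we take $s=1$.

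Chae, Choi, Kang and Lee \cite{CCKL} proved that this wave is nonlinearly stable on $\R\times\mathbf S^\lambda$ when $\ep=0$, $\lambda$ is small, and the perturbation of $n$ is a divergence. Chae and Choi \cite{CC} extended this to small $\ep>0$, and described the removal of the condition on $\lambda$ as very challenging. We show that no condition on $\lambda$, on $\ep$, or on the mass is needed.

\subsection{Main theorems}
Put $p=C'/C\in(0,1)$ and fix an integer $m>d/2$. For a weight $\omega$ let $\|\phi\|^2_{H^k_\omega}=\sum_{|\beta|\le k}\int_\Omega|\pa^\beta\phi|^2\omega$ and $L^2_\omega=H^0_\omega$. We write solutions as
\begin{equation}\label{pert}
n=N(z)+u(z,y,t),\qquad c=C(z)e^{-\psi(z,y,t)},\qquad z=x-t-\sigma(t),
\end{equation}
where $\sigma$ is a shift with $\sigma(0)=0$. The energy and the dissipation are
\begin{align*}
M&=\|u\|^2_{H^m_{1/N}}+\|\na\psi\|^2_{H^m_{1/p}},\\
D&=\|\na u\|^2_{H^m_{1/N}}+\|\na^2\psi\|^2_{H^{m-1}_{1/p}}+\ep\|\na^{m+2}\psi\|^2_{L^2_{1/p}} .
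\end{align*}
Let $\cX$ be the space of pairs $(u,\psi)$ with $M<\infty$ and $\psi\in L^2(\{z>0\})$, normed by $\sqrt M$. A \emph{solution} on $[0,T]$ is one whose perturbation, taken with $\sigma=0$, lies in $C([0,T];\cX)$ and satisfies $\int_0^TD\,dt<\infty$. We say that a global solution \emph{converges to the wave} if
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_\Omega\Big(|n-N(z)|+|c-C(z)|+|\na\ln c-\na\ln C(z)|\Big)=0 .
\end{equation}

In the three theorems below $\ep\ge0$ is arbitrary and the initial perturbation $(u_0,\psi_0)$ lies in $\cX$. The constants $m_0,K_0>0$ depend only on $\ep$, $m$, $\Sigma$ and the wave. The first theorem treats the class of data of \cite{CCKL,CC}.

\begin{theorem}\label{thm1}
Let $\Sigma$ be any torus or $\R^{d-1}$. There are $m_0,K_0$ such that, if $u_0=\na\cdot\vp_0$ and
\[
M_0:=M(0)+\|\vp_0\|^2_{L^2_{1/N}}+\|\psi_0\|^2_{L^2}\le m_0,
\]
then \eqref{KS} has a unique global solution. With $\sigma=0$, it converges to the wave, and $u=\na\cdot\vp$ for a field $\vp$ such that
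\[
\sup_{t\ge0}\Big(M+\|\vp\|^2_{L^2_{1/N}}+\|\psi\|^2_{L^2}\Big)+\int_0^\infty(M+D)\,dt\le K_0M_0 .
\]
\end{theorem}

The other two theorems remove the zero mass condition.

\begin{theorem}\label{thm2}
Let $\Sigma$ be any torus. There are $m_0,K_0$ such that, if $M(0)\le m_0$, then \eqref{KS} has a unique global solution. There is a shift $\sigma\in C^1([0,\infty))$ with which the solution converges to the wave, $\dot\sigma(t)\to0$, and
\[
\sup_{t\ge0}M+\int_0^\infty(D+\dot\sigma^2)\,dt\le K_0M(0).
\]
\end{theorem}

\begin{theorem}\label{thm3}
Let $\Omega=\R^d$. There are $m_0,K_0$ such that, if
\[
M_0:=M(0)+\|u_0\|_{L^1}^2+\|\psi_0\|^2_{L^2}\le m_0,
\]
then \eqref{KS} has a unique global solution. With $\sigma=0$, it converges to the wave, and $\|u\|^2_{L^\infty}+\|\na\psi\|^2_{L^\infty}\le K_0M_0$ for all $t\ge0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $\ep<1$, both $1/N$ and $1/p$ are comparable to the weight $1+e^z$ of \cite{CCKL}, by \eqref{profile} and Lemma \ref{wave}. So the case $d=m=2$ of Theorem \ref{thm1} covers the data of \cite{CCKL,CC} for every $\lambda$. Their form of the estimate is recovered in Remark \ref{form}. Unlike \cite{CC}, we do not claim constants that are uniform as $\ep\to0$.
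\item In Theorem \ref{thm2}, $u_0$ need not be integrable and $\psi_0$ need not be bounded. Some condition on $c_0$ at $x=+\infty$ is necessary when $\ep=0$. Indeed, $c=(a(y)+e^{t-x})^{-1}$, $n=e^{t-x}c$ is a traveling wave for every smooth $a>0$.
\item All perturbations here are small, and we give no decay rate. Theorem \ref{thm2} yields $\sigma(t)=o(\sqrt t)$. We do not prove that $\sigma$ has a limit for integrable data.
\end{enumerate}
\end{remark}

The width enters \cite{CCKL,CC} through a term containing $\vp^1\pa_y\vp^2$. That term depends on the choice of the antiderivative $\vp$, and it disappears when $\vp=N\na\theta$. The smallness of $\ep$ enters \cite{CC} through the term $\ep\int|p'|\psi^2$. We deal with it by dividing $\psi$ by $p$ and using weights that nearly solve the adjoint equation. To dispense with the antiderivative, we apply the same linear estimate to the image of the perturbation under the linearized operator.

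Section \ref{back} contains the background and the two main propositions, which are proved in Section \ref{lin}. Sections \ref{s1}, \ref{s2} and \ref{s3} prove the three theorems.

In one dimension, stability under zero mass perturbations is due to Li and Wang \cite{LW09,LW11} for waves with positive end states. For the present waves it is due to Jin, Li and Wang \cite{JLW} when $\ep=0$, and to Li, Li and Wang \cite{LLW} when $\ep$ is small; see \cite{PW} for discontinuous data. To our knowledge the case of large $\ep$ is new even in one dimension. Without a mass condition, \cite{CKKV} proves contraction up to a shift for weak one dimensional waves with positive end states and $\ep=0$, and \cite{KMV} treats weak shocks of general one dimensional viscous systems. The bibliography of \cite{Sh} lists an article entitled \emph{Nonlinear stability of planar traveling waves to a multidimensional parabolic-hyperbolic system arising from chemotaxis}. Its title points to the case $\ep=0$; we have not seen it and make no comparison with it.

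Several of our tools are borrowed. The antiderivative method goes back to \cite{Go,KM}. The weight $1/N$, and the damping it gives ahead of the front, come from \cite{JLW,LLW,CCKL}. The norm $\|\na\theta\|_{L^2_N}$ is the linearized transport metric of \cite{Ot}. The functional $J$ in Section \ref{pflin} is a compensating term in the manner of \cite{SK}. Defining the shift by an ordinary differential equation follows \cite{CKKV,KVW}.

\section{Background}\label{back}

\subsection{Existence of traveling wave solutions}
For $\ep=0$ the wave is a translate of $N=p=(1+e^z)^{-1}$. For $\ep>0$, $N$ solves the Fisher-KPP equation $\ep N''+(1+2\ep)N'+N(1+\ep-N)=0$. We use the following facts; see \cite[Lemmas 3.2 and 3.4]{Wa} and \cite[Section 2.1]{CCKL}.

\begin{lemma}\label{exist}
For every $\ep\ge0$ the wave exists and is unique up to translation. It is smooth, $N'<0$, and $C$ is a constant multiple of $e^zN$. As $z\to-\infty$, $N\to n_-=1+\ep$ and $N'\to0$ exponentially. As $z\to+\infty$, $e^zN$ has a positive limit and $N'/N\to-1$.
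\end{lemma}

We put
\[
r=1-p,\qquad f=-p',\qquad b=1+2\ep p .
\]
Thus $p(-\infty)=1$ and $p(+\infty)=0$. The profile equations, and the derivative of the second one, are
\begin{equation}\label{profile}
N'=-rN,\qquad N=p+\ep p^2-\ep f,\qquad \ep f'+bf=rN .
\end{equation}

\subsection{Cole-Hopf transformation}
Define
\[
A=N^{-1}\na\cdot N\na=\Delta-r\pa_z,\qquad L=\ep\Delta+b\pa_z ,
\]
so that $Lp=-rN$, and put
\[
\rho=u/N,\qquad \mu=\rho+\psi,\qquad \chi=L\psi+u .
\]
We insert \eqref{pert} into the equations for $n$ and $\ln c$. This gives
\begin{equation}\label{sys}
\begin{aligned}
u_t&=NA\mu+\na\cdot(u\na\psi)+\dot\sigma(u_z+N'),\\
\psi_t&=\chi+G+\dot\sigma(\psi_z-p),\qquad G=-\ep|\na\psi|^2 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{sys2}
\mu_t=A\mu+\chi+F,\qquad \chi_t=L\chi+NA\mu+H,
\end{equation}
where
\begin{align*}
F&=F_0+G-\dot\sigma,\qquad F_0=\na\cdot(\rho\na\psi)-r\rho\psi_z+\dot\sigma(\mu_z-r\rho),\\
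H&=\na\cdot(u\na\psi)+LG+\dot\sigma(\chi_z-b'\psi_z).
\end{align*}
When $\Sigma=\R^{d-1}$ we always take $\sigma=0$.

\subsection{Main propositions}
We write $\int$ for $\int_\Omega$, and
\[
\|\phi\|_{k,-}=\|\phi\|_{H^k_N},\qquad \|\phi\|_{k,+}=\|\phi\|_{H^k_{1/p}},
\]
omitting $k$ when it is $0$. The constants in $\ls$ and $\simeq$, and the small constants $\nu>0$, do not depend on time or on the solution. We localize with
\[
\ell(z)=(1+e^{-\delta z})^{-1},
\]
where $\delta\in(0,1]$ is fixed in Lemma \ref{coer}.

\begin{proposition}\label{local}
For every $R>0$ there is $T>0$ such that every datum in $\cX$ with $M(0)\le R$ has a unique solution on $[0,T]$.
\end{proposition}

The central estimate concerns the linear system
\begin{equation}\label{linsys}
\theta_t=A\theta+\zeta+F_1,\qquad \zeta_t=L\zeta+NA\theta+F_2 .
\end{equation}
By \eqref{sys2}, the pair $(\mu,\chi)$ solves a system of this form. So does $(\theta,\psi)$ when $\sigma=0$ and $u=NA\theta$. Only the gradients of $\theta$ and $F_1$ will matter.

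\begin{proposition}\label{main}
For every $\ep\ge0$ and every $\Sigma$ there is a quadratic form $\cE$ with
\[
\cE[\theta,\zeta]\simeq\|\na\theta\|_-^2+\|\zeta\|_+^2\quad(\ep>0),\qquad
\cE[\theta,\zeta]\simeq\|\na\theta\|_-^2+\|\zeta\|_{1,+}^2\quad(\ep=0),
\]
and with the following property. If $(\theta,\zeta)$ solves \eqref{linsys}, and $\|\na\theta\|_{2,-}^2$, $\|\zeta\|_{2,+}^2$ and $\cE[F_1,F_2]$ are integrable in time, then
\begin{equation}\label{mainest}
\ddt\cE[\theta,\zeta]+\nu\cD[\theta,\zeta]\le2\,\cE\big[(\theta,\zeta),(F_1,F_2)\big].
\end{equation}
Here $\cE[\cdot,\cdot]$ on the right is the associated bilinear form, and
\[
\cD[\theta,\zeta]=\|\na^2\theta\|_-^2+\|\ell\theta_z\|_-^2+\|\na\zeta\|_+^2 .
\]
\end{proposition}

\section{Uniform in time estimates for the linear system}\label{lin}

\subsection{Properties of $(N,p)$}

\begin{lemma}\label{wave}
We have $0<p<1$, $N\le(1+\ep)p$, and
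\begin{equation}\label{fbound}
0<f\le pr\,\frac{1+\ep p}{b}.
\end{equation}
Moreover $f/p\ge\nu$ for $z\ge0$, $|N-n_-|\ls r$, and $|p^{(j)}|\ls pr$, $|N^{(j)}|\ls Nr$ for each $j\ge1$.
\end{lemma}

\begin{proof}
For $\ep=0$ we have $N=p$ and $f=pr$, and all claims follow. Let $\ep>0$. Since $N'<0$, we have $r>0$. Put $e=\exp(\ep^{-1}\int_0^zb)$. Then $ef$ and $ep$ vanish at $-\infty$, and \eqref{profile} gives
\[
\ep(ef)'=erN,\qquad \ep(ep)'=e(N+\ep p^2).
\]
Hence $f>0$ and $p>0$, and so $N\le p(1+\ep p)$. Therefore
\[
(ef)'\le r\,\frac{1+\ep p}{1+2\ep p}\,(ep)' .
\]
The factor in front of $(ep)'$ increases with $z$, so integration gives \eqref{fbound}.

The quotient $q=f/p$ satisfies $\ep q'=r(1+\ep p-\ep q)-bq+\ep q^2$. For $z\ge0$ this is at least $r(0)-(1+3\ep)q$, so $q$ is bounded below there. The other bounds follow from \eqref{profile} and $f\le pr$, by induction on $j$.
\end{proof}

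We use the following consequences without comment. First, $\|\phi\|_-\ls\|\phi\|_{L^2}\le\|\phi\|_+$ and $\|N\phi\|_+\ls\|\phi\|_-$. Second, the three norms $\|\cdot\|_-$, $\|\cdot\|_{L^2}$, $\|\cdot\|_+$ are equivalent on $\{z<0\}$, while $\ell\simeq1$ on $\{z>0\}$. Third, $\|\phi\|_{H^k_\omega}\simeq\|\sqrt\omega\phi\|_{H^k}$ for $\omega=N^{\pm1},p^{\pm1}$. Thus a weight may be put on either factor in the product estimate
\begin{equation}\label{prod}
\|\phi_1\phi_2\|_{H^j}\ls\|\phi_1\|_{H^m}\|\phi_2\|_{H^j},\qquad 0\le j\le m .
\end{equation}

For every $\delta\in(0,1]$ we have two Hardy inequalities:
\begin{align}
\int\omega\ell^2\phi^2&\ls\int\omega\ell^2\phi_z^2
&&\text{for }\omega=1/N,\ 1/p,\ \text{ if }\phi\in L^2(\{z>0\}),\label{H1}\\
\int\omega\ell^2\phi^2&\ls\int\omega\ell^2\phi_z^2+\int_{|z|<1}\phi^2
&&\text{for }\omega=N,\ p.\label{H2}
\end{align}
In the first case $(\ln\omega\ell^2)'\ge\nu$ on $\R$. In the second case this derivative is at least $\nu$ near $-\infty$ and at most $-\nu$ near $+\infty$. The inequalities follow by integrating $\phi_z$ from $+\infty$, respectively from a point of $(-1,1)$, and applying Young's convolution inequality.

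\subsection{The weights}
Let $\eta=\ep/(1+\ep)$. For $\ep>0$ put
\[
h(z)=\int_z^\infty\exp\Big(-\frac1\ep\int_z^{z'}b\Big)\,dz',\qquad\text{so that}\quad \ep h'=bh-\ep .
\]
For $\ep=0$ put $h=0$. Define
\begin{gather*}
\gamma=1+rh,\qquad \alpha=\ep(p-fh)+(1-\eta)N,\\
g=h+1-\eta,\qquad \Gamma=p(b\gamma-\ep\gamma')-\ep f\gamma .
\end{gather*}

\begin{lemma}\label{weights}
We have $|\gamma-1|+|\gamma'|\ls r$ and
\begin{gather}
\alpha'=-rNg,\qquad \frac{\alpha'}N+\gamma=1-(1-\eta)r,\qquad \Gamma'=-rN(\gamma+ph)=-N(\gamma-p),\label{id}\\
g\le\gamma\le1+\ep,\qquad \max(1,g)\le\frac\alpha N\le1+\ep,\qquad p\alpha\le\gamma N .\label{ineq}
\end{gather}
\end{lemma}

\begin{proof}
For $\ep=0$ we have $\gamma=g=1$ and $\alpha=\Gamma=N=p$, and the claims are immediate. Let $\ep>0$. Since $b$ decreases, $h\ge\ep/b$. By \eqref{profile}, the function $\bar h=\ep/(1+\ep p)$ satisfies
\[
\frac b\ep\bar h-\bar h'=1+\frac{\ep N}{(1+\ep p)^2}\ge1 .
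\]
Multiplying by the integrating factor and integrating up to $+\infty$ gives $h\le\bar h$. Thus
\[
\frac\ep b\le h\le\frac{\ep}{1+\ep p},\qquad 0\le h'\le\eta,\qquad ph\le\eta .
\]
The bounds on $\gamma$ and $\gamma'$, and $g\le\gamma$, follow.

By \eqref{profile}, $\ep(p-fh)'=-h(\ep f'+bf)=-rNh$. This gives the first two identities in \eqref{id}. Also $b\gamma-\ep\gamma'=1+\ep+\ep(p-fh)$, so
\[
\Gamma'=-prNh-\gamma(\ep f'+bf)=-rN(\gamma+ph).
\]

Since $\alpha(+\infty)=0$, we have $\alpha=\int_z^\infty|N'|g$. As $g$ increases, $g\le\alpha/N\le1+\ep$. Then $(\alpha/N)'=r(\alpha/N-g)\ge0$. Since $\alpha/N\to1$ at $-\infty$, we get $\alpha\ge N$.

It remains to show $p\alpha\le\gamma N$. Suppose first that $p\le1/2$ at the point considered. As $r$ increases, $\int_z^\infty N\le N/r$. Hence
\[
\frac{p\alpha}N=pg+\frac pN\int_z^\infty Nh'\le ph+p(1-\eta)+\eta\frac pr\le rh+1=\gamma .
\]
Suppose next that $p\ge1/2$. Using \eqref{profile}, $(1-\eta)N\le p$ and $h\ge\ep/b$, we find
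\begin{align*}
\gamma N-p\alpha&=p-\ep f-(1-\eta)pN+h(rN+\ep pf)\\
&\ge pr-\ep f+\frac\ep b(rN+\ep pf)
=pr+\frac\ep b\Big(pr(1+\ep p)-(1+\ep)f\Big).
\end{align*}
Here $b\ge1+\ep$, so the last bracket is nonnegative by \eqref{fbound}.
\end{proof}

The dissipation will contain the quadratic form
\[
Q(q_1,q_2,q_3)=a_1q_1^2+\frac{a_2}2q_2^2-a_3q_1q_2+q_3(q_3+q_2-q_1),
\]
whose coefficients are
\[
a_1=\frac{\alpha}{\gamma N},\qquad a_2=\frac{\gamma-pg}{r\gamma},\qquad a_3=\frac{\gamma N-p\alpha}{r\gamma N}=\frac{1-pa_1}r .
\]

\begin{lemma}\label{pos}
We have $Q(q)\ge\nu|q|^2$, uniformly in $z$.
\end{lemma}

\begin{proof}
Put $a=|2a_3-1|$ and $\nu_0=(1+\ep)^{-2}$. By \eqref{ineq}, $a_2\ge1$ and $0\le a_3\le a_2$. Hence
\begin{equation}\label{q1}
2a_2-1\ge\max(1,a).
\end{equation}
Again by \eqref{ineq},
\[
(1+r)\frac\alpha N-\gamma=\Big(\frac\alpha N-1\Big)+r\Big(\frac\alpha N-h\Big)\ge r(1-\eta).
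\]
So $(1+r)a_1\ge1+r\nu_0$. This gives both
\[
2a_1-a_3=\frac{(1+r)a_1-1}r\ge\nu_0
\qquad\text{and}\qquad
4a_1-2\ge\frac{2p+4r\nu_0}{1+r}\ge\nu_0 .
\]
Using the first inequality when $a_3\ge1/2$ and the second when $0\le a_3\le1/2$, we get $4a_1-1\ge a+\nu_0$. Therefore
\begin{align*}
4Q&=(2q_3+q_2-q_1)^2+(4a_1-1)q_1^2+(2a_2-1)q_2^2-2(2a_3-1)q_1q_2\\
&\ge(2q_3+q_2-q_1)^2+\nu_0q_1^2+a(|q_1|-|q_2|)^2+(2a_2-1-a)q_2^2 .
\end{align*}
By \eqref{q1} the last two coefficients are nonnegative, and one of them is at least $1/2$. So $Q$ controls $q_1^2$, then $q_2^2$, then $q_3^2$.
\end{proof}

The same weight $\gamma$ makes $N-L$ coercive.

\begin{lemma}\label{coer}
For $\phi\in H^2_{1/p}$,
\begin{equation}\label{coer1}
\|\phi\|_+^2+\ep\|\na\phi\|_+^2\ls\int\frac\gamma p\,\phi\,(N-L)\phi .
\end{equation}
If $\delta$ is small enough, then $r\ls\ell^2$, and for $\ell\phi\in H^2_{1/p}$,
\begin{equation}\label{coer2}
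\|\ell\phi\|_+^2+\ep\|\ell\na\phi\|_+^2\ls\|\ell(N-L)\phi\|_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=p\xi$. Then $(N-L)\phi=N\xi-\ep p\Delta\xi-(bp-2\ep f)\xi_z$. By \eqref{id}, the right side of \eqref{coer1} equals
\[
\ep\int\gamma p|\na\xi|^2+\int\Big(\gamma N+\frac{\Gamma'}2\Big)\xi^2
=\ep\int\gamma p|\na\xi|^2+\frac12\int N(\gamma+p)\xi^2 .
\]
This controls $\int p\xi^2$. For $\ep=0$ the reason is that $N=p$, and for $\ep>0$ we use \eqref{H2} with $\delta=1$. Since $f\le p$, \eqref{coer1} follows.

The bound $r\ls\ell^2$ for small $\delta$ comes from Lemma \ref{exist}. Finally,
\[
|L(\ell\phi)-\ell L\phi|\ls\delta\big(|\ell\phi|+\ep|\na(\ell\phi)|\big)
\]
with a constant independent of $\delta$. So \eqref{coer1} for $\ell\phi$ gives \eqref{coer2} when $\delta$ is small.
\end{proof}

We fix such a $\delta$ from now on. By \eqref{H1},
\begin{equation}\label{Dcontrols}
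\|\ell\rho\|_-^2+\|\na\rho\|_{m,-}^2+\|\ell\psi\|_+^2+\|\ell\na\psi\|_+^2+\|\ell\chi\|_+^2+\|\na\chi\|_+^2\ls D .
\end{equation}

\subsection{Proof of Proposition \ref{main}}\label{pflin}
The forcing terms contribute exactly the right side of \eqref{mainest}, so we may compute with $F_1=F_2=0$. Put
\[
X=-\theta_z,\qquad \xi=\zeta/p,\qquad Y=X-\xi,\qquad W=\Delta_y\theta .
\]
Then $A\theta=rX-X_z+W$, and \eqref{linsys} gives
\begin{align*}
\theta_t&=\xi+rY-X_z+W,\\
X_t&=\Delta X-rX_z-p\xi_z-fY,\\
p\xi_t&=\ep p\Delta\xi+(bp-2\ep f)\xi_z+N(rY-X_z+W).
\end{align*}
Define
\begin{equation}\label{E}
E=\frac12\int\Big(\alpha\theta_z^2+\gamma N|\na_y\theta|^2+\frac\gamma p\zeta^2\Big)\simeq\|\na\theta\|_-^2+\|\zeta\|_+^2 .
\end{equation}
Multiply the three equations by $-\gamma NW$, $\alpha X$ and $\gamma\xi$ respectively, and integrate. The terms $\gamma N\xi W$ cancel, and we get
\[
\ddt E+\int\Big(\alpha|\na X|^2+\ep\gamma p|\na\xi|^2+\gamma NW(W+rY-X_z)\Big)=I,
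\]
where
\[
I=\int\Big(-(\alpha'+r\alpha)XX_z-\alpha pX\xi_z-\alpha fXY+\Gamma\xi\xi_z+\gamma N\xi(rY-X_z)\Big).
\]
In $I$ we substitute
\begin{gather*}
X\xi_z=\xi\xi_z+YX_z-YY_z,\qquad \xi X_z=XX_z-YX_z,\\
2XY=X^2-\xi^2+Y^2,\qquad 2\xi Y=X^2-\xi^2-Y^2,
\end{gather*}
and integrate $XX_z$, $\xi\xi_z$ and $YY_z$ by parts. The result is
\begin{align*}
I={}&\frac12\int\Big(N\Big(\frac{\alpha'}N+\gamma\Big)'X^2+(p\alpha'-\Gamma'-\gamma rN)\xi^2-(p\alpha'+\gamma rN)Y^2\Big)\\
&+\int(\gamma N-p\alpha)YX_z .
\end{align*}
By \eqref{id}, the coefficients of $X^2$, $\xi^2$ and $Y^2$ in the first bracket are $-(1-\eta)Nf$, $-(1-\eta)Npr$ and $-rN(\gamma-pg)$. We arrive at the identity
\[
\ddt E+\int\Big(\gamma N\,Q(X_z,rY,W)+\alpha|\na_yX|^2+\ep\gamma p|\na\xi|^2+\frac{N(fX^2+pr\xi^2)}{2(1+\ep)}\Big)=0 .
\]
Since $\|W\|_-=\|\na_y^2\theta\|_-$, Lemma \ref{pos} shows that the integral controls $\|\na^2\theta\|_-^2$. By \eqref{H2} it also controls $\|\ell\theta_z\|_-^2$.

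If $\ep>0$, then by \eqref{H2} the integral controls $\int p\ell^2\xi^2$ as well. As $\na\zeta=p\na\xi-f\xi e_1$, it controls $\|\na\zeta\|_+^2$. In this case we take $\cE=E$.

If $\ep=0$, then $N=p$ and $L=\pa_z$. Put
\[
J=\frac12\int\frac{|\na\zeta|^2}N-\int\na\theta\cdot\na\zeta .
\]
In its derivative the two terms $\int\na A\theta\cdot\na\zeta$ cancel, and
\[
\ddt J=-\int\Big(1+\frac r{2N}\Big)|\na\zeta|^2+\int(\Delta\theta-rA\theta)\zeta_z+\int N\Delta\theta\,A\theta .
\]
Here $1+r/(2N)\ge1/(2N)$. So
\[
\ddt J+\frac14\|\na\zeta\|_+^2\ls\|\na^2\theta\|_-^2+\|\ell\theta_z\|_-^2 .
\]
We take $\cE=E+\kappa J$ with $\kappa>0$ small. \qed

\subsection{Higher order estimates}
Both lemmas of this subsection are linear statements. Put
\[
B=\|\ell\mu\|_-^2+\|\na^2\mu\|_-^2+\|\na\chi\|_+^2 .
\]

\begin{lemma}\label{high}
There is a quadratic form $\cT\simeq\|\na^2\mu\|_{m-2,-}^2+\|\na^2\psi\|_{m-1,+}^2$ with the following property. Suppose that $(u,\psi)\in C([0,T];\cX)$, $\int_0^TD\,dt<\infty$, and
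\[
\mu_t=A\mu+\chi+F,\qquad \psi_t=\chi+G+\dot\sigma(\psi_z-p),
\]
where $F$ and $G$ are arbitrary, except that $G=0$ if $\ep=0$. Then
\[
\ddt\cT+\nu D\ls B+\|\na F\|_{m-2,-}^2+\|\na G\|_{m-1,+}^2+\dot\sigma^2+|\dot\sigma|D .
\]
\end{lemma}

\begin{proof}
Integration by parts gives $\|\ell\na\mu\|_-^2\ls B$, and \eqref{H1} gives $\|\ell\chi\|_+^2\ls B$. We apply \eqref{coer2} first to $(L-N)\psi=\chi-N\mu$, and then to
\[
(L-N)\pa_i\psi=\pa_i\chi-N\pa_i\mu-(\pa_iN)\rho-(\pa_ib)\psi_z .
\]
Since $b'=-2\ep f$, this yields
\begin{equation}\label{low}
\|\ell\psi\|_+^2+\|\ell\na\psi\|_+^2+\ep\|\ell\na^2\psi\|_+^2+\|\ell\rho\|_-^2+\|\ell\na\rho\|_-^2\ls B .
\end{equation}
For $j\ge2$ put
\[
P_j=\|\na^j\psi\|_+^2+\ep\|\na^{j+1}\psi\|_+^2,\qquad R_j=\|\na^j\mu\|_-^2 .
\]
Let $S$ denote the right side of the inequality to be proved. Sums over $i$ below start at $i=2$.

For $2\le j=|\beta|\le m+1$ we have
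\[
\pa^\beta\psi_t=(L-N)\pa^\beta\psi+N\pa^\beta\mu+[\pa^\beta,b]\psi_z+[\pa^\beta,N]\rho+\pa^\beta G+\dot\sigma\pa^\beta(\psi_z-p).
\]
The first commutator carries a factor $\ep r$ and has order at most $j$. The second carries a factor $Nr$ and has order at most $j-1$. By \eqref{low}, their squared $\|\cdot\|_+$ norms are $\ls B+\sum_{i<j}(P_i+R_i)$.

We multiply by $(\gamma/p)\pa^\beta\psi$ and use \eqref{coer1}. The terms with $\pa^\beta G$ and $\dot\sigma\pa^\beta\psi_z$ are integrated by parts once, and $\|\pa^\beta p\|_+<\infty$ when $\Sigma$ is a torus. At top order the computation is justified by mollification. We get
\begin{equation}\label{Pj}
\ddt\sum_{|\beta|=j}\int\frac\gamma p(\pa^\beta\psi)^2+\nu P_j\ls S+\sum_{i\le j}R_i+\sum_{i<j}P_i .
\end{equation}

For $2\le j=|\beta|\le m$ we multiply
\[
\pa^\beta\mu_t=A\pa^\beta\mu-[\pa^\beta,r]\mu_z+\pa^\beta(\chi+F)
\]
by $N\pa^\beta\mu$ and integrate the last term by parts once. We have $\|\na\chi\|_-^2\ls B$. For $j\ge3$, the formula $\chi=L\psi+N\rho$ and \eqref{low} give $\|\na^{j-1}\chi\|_-^2\ls B+\sum_{i\le j}(P_i+R_i)$. Hence
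\begin{equation}\label{Rj}
\ddt\sum_{|\beta|=j}\int N(\pa^\beta\mu)^2+\nu R_{j+1}\ls S+\sum_{i\le j}(P_i+R_i).
\end{equation}

Now $R_2\le B$. In the list $P_2,R_3,P_3,\dots,R_{m+1},P_{m+1}$, each quantity is estimated by \eqref{Pj} or \eqref{Rj} in terms of $S$ and earlier quantities. Adding these inequalities with rapidly decreasing positive coefficients, we obtain $\cT$ with
\[
\ddt\cT+\nu\sum_{j=2}^{m+1}(P_j+R_j)\ls S .
\]
Finally, $\na u=\na\chi-\na L\psi$ gives $\|\na u\|_{L^2}^2\ls B+P_2$. Together with \eqref{low}, this shows that $D\ls B+\sum_{j=2}^{m+1}(P_j+R_j)$.
\end{proof}

\begin{lemma}\label{equiv}
On $\cX$ we have $M\simeq\cE[\mu,\chi]+\cT+\|\ell\mu\|_-^2$.
\end{lemma}

\begin{proof}
Call the right side $M'$. The bound $M'\ls M$ follows from the definitions and \eqref{H1}. Conversely, \eqref{H1} gives $\|\ell\psi\|_+^2+\|\ell\na\psi\|_+^2\ls\cT$. Hence $\|\ell\rho\|_-^2+\|\na^2\rho\|_{m-2,-}^2\ls M'$. From $u=\chi-L\psi$ and $\na\psi=\na\mu-\na\rho$ we get
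\[
\|\rho\|_-^2\ls M'+\|\na\psi\|_+^2,\qquad \|\na\psi\|_+^2\ls M'+\|\na\rho\|_-^2 .
\]
Integration by parts gives $\|\na\rho\|_-^2\ls\|\rho\|_-\|\na^2\rho\|_-+\|\ell\rho\|_-^2$. These three inequalities and Young's inequality give $M\ls M'$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Take $\sigma=0$ and $T\le1$. Given $(\tilde\rho,\tilde\psi)$, solve
\[
\rho_t-A\rho=A\tilde\psi+N^{-1}\na\cdot(N\tilde\rho\na\tilde\psi),\qquad
\psi_t-L\psi=N\tilde\rho-\ep|\na\tilde\psi|^2
\]
with the prescribed data. The functions $\sqrt N\rho$ and $\na\psi/\sqrt p$ solve heat equations, or a transport equation for the latter if $\ep=0$. By Lemma \ref{wave}, the coefficients are bounded with all their derivatives.

Put $\|(\rho,\psi)\|_T^2=\sup_{[0,T]}M+\int_0^TD\,dt$. The standard energy estimates bound this norm by the data and three norms of the sources. These are the $L^2_tH^{m-1}_N$ norm of the first right side, the $L^1_tH^{m+1}_{1/p}$ norm of $N\tilde\rho$, and the $L^2_tH^m_{1/p}$ norm of $\ep|\na\tilde\psi|^2$. By \eqref{prod},
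\begin{equation}\label{locest}
\|(\rho,\psi)\|_T\ls\sqrt{M(0)}+\sqrt T\big(1+\|(\tilde\rho,\tilde\psi)\|_T\big)\|(\tilde\rho,\tilde\psi)\|_T .
\end{equation}
The same estimate holds for differences. For small $T$ the map is therefore a contraction on a ball, and the difference estimate also gives uniqueness. \qed

\section{Proof of Theorem \ref{thm1}}\label{s1}

Take $\sigma=0$ and consider a solution on $[0,T]$. By \eqref{H1}, $\|\psi_0\|_+^2\ls M_0$. Since $\psi_t\in L^2_{1/p}$, the function $\psi$ stays in $L^2_{1/p}$.

Let $\Pi$ be the orthogonal projection in $L^2_N$ onto the closure of $\{\na\phi:\phi\in C_c^\infty(\Omega)\}$. Its range consists of gradients, and $\na\cdot(N\Pi v)=\na\cdot(Nv)$ for every field $v\in L^2_N$. Define
\[
\na\theta(t)=\Pi(\vp_0/N)+\int_0^t\big(\na\mu+\Pi(\rho\na\psi)\big)\,dt',\qquad \vp=N\na\theta .
\]
By \eqref{sys}, $\na\cdot\vp=u$, that is, $A\theta=\rho$. Elliptic regularity gives $\na\theta\in H^{m+1}_N$. The pair $(\theta,\psi)$ solves \eqref{linsys} with $\na F_1=\Pi(\rho\na\psi)$ and $F_2=G$. The pair $(\mu,\chi)$ solves it with forcing $(F,H)$.

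All nonlinear terms are built from the two products $\rho\na\psi$ and $|\na\psi|^2$. By \eqref{prod},
\begin{equation}\label{quad}
\|\rho\na\psi\|_{m,-}+\|G\|_{m,+}\ls M .
\end{equation}
Since $m\ge2$, it follows that
\[
\cE[F_1,G]+\cE[F,H]+\|\na F\|_{m-2,-}^2+\|\na G\|_{m-1,+}^2\ls M^2 .
\]
From $\rho=A\theta$ and \eqref{H1} we have
\[
B\ls\cD[\theta,\psi]+\cD[\mu,\chi],\qquad M\ls\cD[\theta,\psi]+D .
\]
Put $Z=\cE[\theta,\psi]+\cE[\mu,\chi]+\kappa\cT$ with $\kappa>0$ small. Proposition \ref{main}, used twice, and Lemma \ref{high} give
\begin{equation}\label{Z1}
\ddt Z+\nu\big(M+D+\cD[\theta,\psi]\big)\ls\sqrt Z\,M+M^2 .
\end{equation}
Moreover $\|\rho\|_-^2=-\int N\na\theta\cdot\na\rho\ls\|\na\theta\|_-\sqrt M$. With Lemma \ref{equiv} this yields
\[
Z\simeq M+\|\vp\|_{L^2_{1/N}}^2+\|\psi\|_+^2,\qquad Z(0)\ls M_0 .
\]
While $Z$ is small, the right side of \eqref{Z1} is absorbed by the left, and $Z$ does not increase. If $m_0$ is small, continuity in time and Proposition \ref{local} give a global solution. Integrating \eqref{Z1} gives the stated estimate.

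It remains to prove \eqref{conv}. Put $V=(u/\sqrt N,\na\psi/\sqrt p)$. Then $V$ is bounded in $H^m$, and $V_t$ is bounded in $L^2$ by \eqref{sys}. By interpolation, $V$ is uniformly continuous in time with values in $L^\infty$. Since $\|V\|_{L^\infty}^2\ls M$ is integrable in time, $\|V\|_{L^\infty}\to0$.

By Lemma \ref{wave}, $\sqrt p$ is integrable on $(0,\infty)$. Integrating $\psi_z$ from $+\infty$ therefore gives
\[
|\psi|\ls\|V\|_{L^\infty}\big(1+\max(-z,0)\big).
\]
As $C\ls\min(1,e^z)$, we conclude that $C(e^{-\psi}-1)\to0$ uniformly. \qed

\begin{remark}\label{form}
On a torus, $\|\na_y\theta\|_-\ls\|\na_y^2\theta\|_-$. Then \eqref{Z1} and elliptic regularity give
\[
\sup_{t\ge0}\|\vp\|^2_{H^{m+1}_{1/N}}+\int_0^\infty\|\na\vp\|^2_{H^{m+1}_{1/N}}\,dt\ls M_0 .
\]
If $\vp_0\in H^{m+1}_{1/N}$, we may add to $\vp$ the divergence free field $e^{t(\Delta-K)}(\vp_0-\vp(0))$, with $K$ large. This gives an antiderivative that starts from $\vp_0$ and satisfies the inequalities of \cite{CCKL,CC}.
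\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{s2}

Here $\Sigma$ is a torus. The dissipation no longer controls $M$, so the nonlinear terms need more care.

\subsection{The shift}
Fix $\varpi=\varpi(z)\in C_c^\infty(-1,1)$ with $\int_\Omega\varpi=1$, and write $\langle\phi\rangle=\int\varpi\phi$. Given a solution on $[0,T]$, define $\sigma$ by
\[
\dot\sigma=\langle\mu\rangle,\qquad\sigma(0)=0,
\]
where $\mu$ is computed from \eqref{pert}. Since $n$ and $\na\ln c$ are bounded, the right side is continuous in $t$, smooth in $\sigma$, and grows at most linearly in $\sigma$. So $\sigma$ exists on $[0,T]$.

Translates of the wave differ from it by elements of $\cX$. Thus the shifted perturbation lies in $C([0,T];\cX)$ and has $\int_0^TD\,dt<\infty$. From now on $M$ and $D$ refer to it, and we assume $M\le1$.

The Poincar\'e inequality in $y$, \eqref{H2} and \eqref{Dcontrols} give
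\begin{gather}
\|\na_y\mu\|_-^2+\|\na_y\psi\|_+^2+\|\ell\mu_z\|_-^2\ls D,\qquad \dot\sigma^2\ls\min(M,D),\label{poin}\\
\|\ell\mu\|_-^2\ls\dot\sigma^2+\|\ell\na\mu\|_-^2,\qquad B\ls\dot\sigma^2+\cD[\mu,\chi].\label{Bb}
\end{gather}
In $F_0$, $\na G$ and $H$, every term has a factor that is controlled by $\sqrt D$. This factor is $\dot\sigma$, $r\rho$, or a derivative of $\rho$, $u$ or $\na\psi$. So \eqref{prod} and \eqref{Dcontrols} give
\begin{equation}\label{nl}
\|F_0\|_{m-1,-}+\|\na G\|_{m-1,+}+\|H\|_+\ls\sqrt{MD}.
\end{equation}
When $\ep=0$ we have $\chi=\psi_z+u$, and also $\|H\|_{1,+}\ls\sqrt{MD}$.

By \eqref{sys2}, $\ddt\langle\mu\rangle=-\langle\mu\rangle+\langle A\mu+\chi+F_0+G\rangle$. Therefore
\begin{equation}\label{shift}
\ddt\dot\sigma^2+\dot\sigma^2\ls\cD[\mu,\chi]+MD .
\end{equation}

\subsection{The cubic terms}
Write $I_1\approx I_2$ if $|I_1-I_2|\ls\sqrt M\,D$. Put $b_-=1+2\ep$ and
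\[
\mathcal C=\frac1{6n_-}\int u^3+\frac{b_-^2}6\int\psi_z^3,\qquad\text{so that}\quad|\mathcal C|\ls M^{3/2}.
\]

\begin{lemma}\label{cubic}
We have $2\,\cE[(\mu,\chi),(F,H)]\approx\ddt\mathcal C$.
\end{lemma}

\begin{proof}
Let $U$ stand for $u$ or any $\pa_i\psi$. Splitting a function into its average over $\Sigma$ and the remainder gives
\begin{equation}\label{sup}
\|\phi\|_{L^\infty}^2\ls\|\phi\|_{H^m}\|\na\phi\|_{H^{m-1}},\qquad\text{so}\quad \|U\|_{L^\infty}^2\ls\sqrt{MD}.
\end{equation}
By \eqref{Dcontrols}, \eqref{poin}, \eqref{sup} and $r\ls\ell^2$, the integrals of
\begin{equation}\label{adm}
\begin{gathered}
|U||\na U|^2,\qquad r|U|^2(|U|+|\na U|),\qquad |U||\na_y\psi||\na U|,\\
|U|^3|\na U|,\qquad |\dot\sigma||U|(r|U|+|\na\chi|)
\end{gathered}
\end{equation}
are all $\approx0$.

If $\ep=0$, the contribution of $J$ is a multiple of
\[
\int\frac{\na\chi\cdot\na H}N-\int\na F\cdot\na\chi+\int H\Delta\mu ,
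\]
which is $\approx0$ by \eqref{nl} and the bound that follows it. By \eqref{E}, the contribution of $E$ is
\[
\int\alpha\mu_zF_z+\int\gamma N\na_y\mu\cdot\na_yF+\int\frac\gamma p\chi H .
\]
The middle term is $\approx0$ by \eqref{poin} and \eqref{nl}. In the first term, $\int(\alpha\mu_z)_zF_0\approx0$ and $\int\alpha\rho_zG_z\approx0$. What is left of it is
\[
\int\alpha\psi_zG_z=\frac{2\ep}3\int\alpha'\psi_z^3-2\ep\int\alpha\psi_z\na_y\psi\cdot\na_y\psi_z\approx0 .
\]

For the third term, note that
\[
\frac\gamma p\chi-(u+b_-\psi_z)=\frac{\gamma-p}p\chi+\ep\Delta\psi-2\ep r\psi_z .
\]
The $L^2_p$ norm of the right side is $\ls\sqrt D$. So by \eqref{nl} the third term is $\approx\int(u+b_-\psi_z)H$. Next,
\begin{align*}
H={}&\pa_z(u\psi_z-\ep b_-\psi_z^2)+\na_y\cdot(u\na_y\psi)+\ep\Delta G\\
&-\ep b\,\pa_z|\na_y\psi|^2+2\ep^2r\,\pa_z\psi_z^2+\dot\sigma(\chi_z-b'\psi_z).
\end{align*}
After one integration by parts in the second and third terms, every term but the first contributes an integral of the type \eqref{adm}. Hence
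\begin{equation}\label{crit}
\begin{aligned}
2\,\cE[(\mu,\chi),(F,H)]&\approx\int(u+b_-\psi_z)\,\pa_z(u\psi_z-\ep b_-\psi_z^2)\\
&=\frac12\int u^2\psi_{zz}+\frac{b_-^2}2\int\psi_z^2u_z .
\end{aligned}
\end{equation}

On the other hand, \eqref{sys}, \eqref{adm} and $|N-n_-|\ls r$ give
\[
\int u^2u_t=-\int\na(u^2)\cdot\big(\na u+rue_1+(N+u)\na\psi\big)+\dot\sigma\int u^2N'\approx n_-\int u^2\psi_{zz}.
\]
In the same way,
\begin{align*}
\int\psi_z^2\psi_{zt}={}&\int\psi_z^2u_z-2\ep\int\psi_z|\na\psi_z|^2+\frac23\int b'\psi_z^3\\
&-\ep\int\psi_z^2\,\pa_z|\na_y\psi|^2+\dot\sigma\int f\psi_z^2\ \approx\ \int\psi_z^2u_z .
\end{align*}
Thus $\ddt\mathcal C$ is also $\approx$ the right side of \eqref{crit}.
\end{proof}

\subsection{Conclusion}
Put
\[
Z=\cE[\mu,\chi]-\mathcal C+\kappa_1\dot\sigma^2+\kappa_2\cT,\qquad 0<\kappa_2\ll\kappa_1\ll1 .
\]
By Lemma \ref{equiv} and \eqref{Bb}, $Z\simeq M$ when $M$ is small. We add the estimates of Proposition \ref{main} for $(\mu,\chi)$, of \eqref{shift}, and of Lemma \ref{high}. Using Lemma \ref{cubic}, \eqref{Bb} and \eqref{nl}, we get
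\[
\ddt Z+\nu(D+\dot\sigma^2)\ls\sqrt M\,D .
\]
If $m_0$ is small, continuity in time gives the stated estimate on $[0,T]$. We then apply Proposition \ref{local} at time $T$, around the wave shifted by $\sigma(T)$. This extends the solution by a fixed time, so it is global.

Let $V$ be as in Section \ref{s1}. It is again uniformly continuous in time with values in $L^\infty$. By \eqref{sup}, $\|V\|_{L^\infty}^4\ls MD$, which is integrable in time. So $\|V\|_{L^\infty}\to0$, and \eqref{conv} follows as before. Since $\mu\to0$ uniformly on $\{|z|<1\}$, we also have $\dot\sigma\to0$. \qed

\section{Proof of Theorem \ref{thm3}}\label{s3}

In the plane, an integrable function of nonzero mass is not the divergence of an $L^2$ field. We therefore repeat Section \ref{s1} after damping the low transversal frequencies. Let $\Lambda$ be the Fourier multiplier in $y$ with symbol
\[
\Lambda(\tau)=\min(1,|\tau|)^{1/4},\qquad\tau\in\R^{d-1}.
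\]
It commutes with derivatives and with multiplication by functions of $z$.

\begin{lemma}\label{alg}
For $\phi,\phi_1,\phi_2\in H^m(\R^d)$ and real $k\in(d/2,m]$,
\begin{gather*}
\|\phi\|_{L^\infty}\ls\|\Lambda\phi\|_{H^k},\qquad
\|\phi_1\phi_2\|_{H^m}\ls\|\Lambda\phi_1\|_{H^m}\|\phi_2\|_{H^m},\\
\|\Lambda(\phi_1\phi_2)\|_{H^m}\ls\|\Lambda\phi_1\|_{H^m}\|\Lambda\phi_2\|_{H^m}.
\end{gather*}
\end{lemma}

\begin{proof}
Write $\phi=\phi^\flat+\phi^\sharp$, where $\phi^\flat$ contains the frequencies $|\tau|\le1$. Then $\|\phi^\sharp\|_{H^k}\le\|\Lambda\phi\|_{H^k}$. Since $|\tau|^{-1/2}$ is locally integrable, the Cauchy-Schwarz inequality gives
\begin{equation}\label{L1}
\int_{|\tau|\le1}\|\hat\phi(\cdot,\tau)\|_{H^k(\R)}\,d\tau\ls\|\Lambda\phi\|_{H^k}.
\end{equation}
This proves the first inequality. For $|\tau|\le1$, multiplication by $e^{i\tau\cdot y}v(z)$ has norm $\ls\|v\|_{H^m(\R)}$ on $H^m(\R^d)$. So \eqref{L1} and \eqref{prod} prove the second.

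The second inequality implies the third for the parts of $\phi_1\phi_2$ that contain a factor $\phi_i^\sharp$. For $\phi_1^\flat\phi_2^\flat$ we use $\Lambda(\tau+\tau')\le\Lambda(\tau)+\Lambda(\tau')$. We then apply \eqref{L1} and Young's inequality in $\tau$ for functions with values in the algebra $H^m(\R)$.
\end{proof}

\begin{lemma}\label{data}
If $u_0\in L^1\cap L^2_{1/N}$, then $\Lambda u_0=\na\cdot\vp_0$ with $\|\vp_0\|_{L^2_{1/N}}\ls\|u_0\|_{L^1}+\|u_0\|_{L^2_{1/N}}$.
\end{lemma}

\begin{proof}
Put $\phi=-\int_z^\infty u_0$ for $z\ge0$, and $\phi=\max(1+z,0)\,\phi(0,y)$ for $z<0$. Then $\phi(0,\cdot)\in L^1\cap L^2$, and $\phi\in L^2_{1/N}$ by Hardy's inequality. The function $u_0-\phi_z$ lies in $L^1\cap L^2$ and vanishes for $z>0$. Let $v$ be its even extension in $z$.

Since $\hat v$ is bounded and $|\cdot|^{-3/2}$ is locally integrable in $\R^d$, the field $\na\Delta^{-1}\Lambda v$ lies in $H^1$. Its first component is odd in $z$, so it has zero trace on $\{z=0\}$. We take
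\[
\vp_0=(\Lambda\phi)e_1+\mathbf 1_{\{z<0\}}\na\Delta^{-1}\Lambda v .\qedhere
\]
\end{proof}

Consider a solution on $[0,T]$ with $\sigma=0$, and let $M_\Lambda$ be the energy $M$ of the pair $(\Lambda u,\Lambda\psi)$. This pair solves the linear equations used in Section \ref{s1}, with $\Lambda$ applied to each nonlinear term. Lemma \ref{data} supplies its initial antiderivative. The only nonlinear estimate in the proof of \eqref{Z1} was \eqref{quad}, and Lemma \ref{alg} replaces it by
\[
\|\Lambda(\rho\na\psi)\|_{m,-}+\|\Lambda G\|_{m,+}\ls M_\Lambda .
\]
So \eqref{Z1} holds for $(\Lambda u,\Lambda\psi)$. If $m_0$ is small, we obtain
\begin{equation}\label{ML}
\sup_{[0,T]}M_\Lambda+\int_0^TM_\Lambda\,dt\ls M_0 .
\end{equation}

By the second inequality of Lemma \ref{alg}, the estimate \eqref{locest} holds for the solution with the factor in parentheses replaced by $1+\sup\sqrt{M_\Lambda}$. Hence $M$ grows at most by a fixed factor on time intervals of a fixed length. By Proposition \ref{local} the solution is global.

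Let $V$ be as in Section \ref{s1}. Lemma \ref{alg} gives $\|V\|_{L^\infty}^2\ls M_\Lambda\ls M_0$, which implies the stated bound. Moreover $\Lambda V$ is bounded in $H^m$, and $\Lambda V_t$ is bounded in $L^2$. So $\Lambda V$ is uniformly continuous in time with values in $H^k$ for $d/2<k<m$, and $V$ is uniformly continuous with values in $L^\infty$. By \eqref{ML}, $\|V\|_{L^\infty}\to0$. Now \eqref{conv} follows as in Section \ref{s1}. \qed

\begin{thebibliography}{00}
\bibitem{CC} M. Chae and K. Choi, \textit{Nonlinear stability of planar traveling waves in a chemotaxis model of tumor angiogenesis with chemical diffusion}, J. Differential Equations 268 (2020); arXiv:1903.04372.
\bibitem{CCKL} M. Chae, K. Choi, K. Kang and J. Lee, \textit{Stability of planar traveling waves in a Keller-Segel equation on an infinite strip domain}, J. Differential Equations 265 (2018); arXiv:1609.00821.
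\bibitem{CKKV} K. Choi, M.-J. Kang, Y.-S. Kwon and A. Vasseur, \textit{Contraction for large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model}, Math. Models Methods Appl. Sci. 30 (2020); arXiv:1904.12169.
\bibitem{Go} J. Goodman, \textit{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986), 325--344.
\bibitem{JLW} H.-Y. Jin, J. Li and Z.-A. Wang, \textit{Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity}, J. Differential Equations 255 (2013), 193--219.
\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, \textit{Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations}, Adv. Math. 419 (2023), 108963.
\bibitem{KM} S. Kawashima and A. Matsumura, \textit{Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion}, Comm. Math. Phys. 101 (1985), 97--127.
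\bibitem{KS} E. F. Keller and L. A. Segel, \textit{Traveling bands of chemotactic bacteria: a theoretical analysis}, J. Theor. Biol. 30 (1971), 235--248.
\bibitem{KMV} Y.-S. Kwon, J. Meng and A. Vasseur, \textit{$a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system}, arXiv:2611.01258.
\bibitem{LSN} H. A. Levine, B. D. Sleeman and M. Nilsen-Hamilton, \textit{A mathematical model for the roles of pericytes and macrophages in the initiation of angiogenesis. I}, Math. Biosci. 168 (2000), 77--115.
\bibitem{LLW} J. Li, T. Li and Z.-A. Wang, \textit{Stability of traveling waves of the Keller-Segel system with logarithmic sensitivity}, Math. Models Methods Appl. Sci. 24 (2014), 2819--2849.
\bibitem{LW09} T. Li and Z.-A. Wang, \textit{Nonlinear stability of traveling waves to a hyperbolic-parabolic system modeling chemotaxis}, SIAM J. Appl. Math. 70 (2009), 1522--1541.
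\bibitem{LW11} T. Li and Z.-A. Wang, \textit{Asymptotic nonlinear stability of traveling waves to conservation laws arising from chemotaxis}, J. Differential Equations 250 (2011), 1310--1333.
\bibitem{Ot} F. Otto, \textit{The geometry of dissipative evolution equations: the porous medium equation}, Comm. Partial Differential Equations 26 (2001), 101--174.
\bibitem{PW} H. Peng and Z.-A. Wang, \textit{Nonlinear stability of strong traveling waves for the singular Keller-Segel system with large perturbations}, J. Differential Equations 265 (2018), 2577--2613.
\bibitem{Sh} W. Shen, \textit{Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source}, arXiv:2605.04401.
\bibitem{SK} Y. Shizuta and S. Kawashima, \textit{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. 14 (1985), 249--275.
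\bibitem{Wa} Z.-A. Wang, \textit{Wavefront of an angiogenesis model}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 2849--2860.
\end{thebibliography}
\end{document}
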